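\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand\SPS{\mathsf{SPS}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}

\title{Powering and Sparse Differential Equations:\\
Root Bounds and Identity Testing with an Exponent\\ Quasi-linear in the Top Fan-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grenet, Koiran, Portier and Strozecki proposed sums of $k$ products of powers of
$m$ polynomials with $t$ monomials as a test case for the $\tau$-conjectures.
The best known bound on their number of real roots, and hence of integer roots,
is $t^{O(mk^2)}$. It comes from the Wronskian.

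We show that every such polynomial satisfies a linear differential equation
whose coefficients have only $t^{O(mk\log(mk))}$ monomials. Up to factors
polylogarithmic in the degree, we deduce a bound of this form for the integer
and rational roots, and for real roots separated by a constant ratio. The same
exponent holds for Newton polygons, hitting sets and deterministic identity
testing. We do not obtain it for real roots that are allowed to cluster.
\end{abstract}

\section{Introduction}

According to the $\tau$-conjecture of Shub and Smale~\cite{SS}, a univariate
polynomial with a small arithmetic circuit has few integer roots.
Koiran~\cite{Koi} suggested a variant for the real roots of sums of products of
sparse polynomials. Frijio~\cite{Fri} has recently refuted this variant, while
the conjecture on integer roots remains open. Positive results are known for
expressions that involve few distinct sparse polynomials, namely
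\begin{equation}\label{expr}
\phi(X)=\sum_{i=1}^k c_i\prod_{j=1}^m f_j(X)^{\alpha_{ij}},
\end{equation}
where each $f_j$ has at most $t$ monomials. For fixed $k$ and $m$, the main
theorem of Grenet, Koiran, Portier and Strozecki~\cite{GKPS} bounds the number of
real roots of a nonzero $\phi$ by $O(t^{m(2^{k-1}-1)})$. Koiran, Portier and
Tavenas~\cite{KPT} lowered this to $O(t^{mk^2/2})$. As far as we know, no smaller
exponent has been obtained for general expressions~\eqref{expr}, even for integer
roots.

In this paper the exponent becomes quasi-linear in $k$. Throughout, we set
\begin{equation}\label{bM}
b=\bigl\lfloor (k+1)\ln\bigl(2m(k+1)^2\bigr)\bigr\rfloor,
\qquad M=\binom{b+t-1}{b}^{m}\le t^{mb}.
\end{equation}
Thus $b=O(k\log(2mk))$ takes the place of $k^2/2$, which is a gain as soon as
$\log m$ is small compared with $k$. For a nonzero $\phi$ of degree at most $D$,
where $D\ge b$, we prove the following bounds. All implied constants are absolute.
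\begin{itemize}
\item There are $O(b^2M\log^2H)$ integer roots in $[-H,H]$, whatever the degrees,
the coefficients and the powers $\alpha_{ij}$.
\item There are $O(b^5M^3\log^2D)$ rational roots in total.
\item The absolute values of the nonzero complex roots are covered by
$O(bM\log D)$ intervals of the form $[x,2x]$. In particular, a set of positive
roots with consecutive ratios at least $1+\delta$, where $0<\delta\le1$, has
$O(bM\delta^{-1}\log D)$ elements.
\item If the $f_j$ are bivariate, the Newton polygon of $\phi$ has at most
$2bM+2$ edges.
\end{itemize}

In~\cite{GKPS} the bound on real roots is put to two uses: a lower bound for the
polynomial $\prod_i(X-i)$, which leads to the permanent, and identity testing.
Both the univariate lower bound and the identity tests inherit the new exponent.
For instance, the first $36b(b+1)M$ positive integers form a hitting set
for~\eqref{expr}.

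Our results fall short of the new exponent for the number of \emph{all} real
roots, since we do not control how many of them lie in one interval $[x,2x]$.
For that count, the bound of~\cite{KPT} is still the best that we know.
Section~\ref{sec:concl} describes the obstacle.

\subsection{Connection to Previous Work}

The proof in~\cite{GKPS} removes one term of~\eqref{expr} at a time and applies
Rolle's theorem. In~\cite{KPT} these steps are organized with Wronskians, which
gives at most $4ktm+4(e(1+t))^{mk^2/2}$ real roots, a hitting set with one more
point, and an identity test whose running time contains the factor $t^{4mk^2}$.
Wronskians also underlie the recent bound of Binyamini et al.~\cite{BKLNZ} for
sums of powers of polynomials of low degree.

Newton polygons of sums of products were studied in~\cite{KPTT}, and $p$-adic
valuations of their roots in~\cite{KPR}. For multivariate $f_j$ of low degree,
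methods based on algebraic independence give identity tests and lower bounds for
the permanent in which the exponent does not depend on $k$~\cite{BMS,ASSS}.
These methods do not bound numbers of roots, and the cost of their tests depends
on the degrees.

Several of our ideas come from elsewhere. Raising the order of a differential
equation in order to lower its degree is familiar in computer
algebra~\cite{BCLSS,CK}. Osgood and Schmidt found economical differential
equations for algebraic functions by counting differential
monomials~\cite{Osg,Sch}. Our $3$-adic lemma is an elementary relative of the
growth estimates of Dwork and Robba~\cite{DR}, and its application to sparse
polynomials is a variant of a result of Lenstra~\cite{Len}. The new ingredient is
the equation of Theorem~\ref{thm:ode}.

\subsection{Our approach}

Let $\theta=X\,d/dX$. Since $\theta X^\mu=\mu X^\mu$, sparsity can be expressed
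by a differential equation.

\begin{proposition}\label{prop:euler}
A polynomial whose exponents lie in a finite set $S$ is annihilated by
$\prod_{\mu\in S}(\theta-\mu)$.
\end{proposition}

The Wronskian plays the same role for~\eqref{expr}. It provides an equation of
order at most $k$, whose coefficients have degree about $k^2/2$ in each $f_j$ and
its derivatives. This degree ends up in the exponent of $t$, whereas the order
costs very little. We therefore look for an equation of larger order and smaller
degree.

A product $(\theta^{l_1}f)(\theta^{l_2}f)\cdots$ with $l_1+l_2+\cdots=w$
corresponds to a partition of $w$, and its degree is the number of parts. A
typical partition of $w$ has only about $\sqrt w\log w$ parts. We may therefore
discard all products of large degree and still have more unknown coefficients
than linear conditions.

The resulting equation can have additional solutions that oscillate, so Rolle's
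theorem no longer applies. We work instead with the recurrences that the equation
imposes on the coefficients of $\phi$, at the origin and at $3$-adic points.

\paragraph{Organization of the paper.}
Section~\ref{sec:roots} constructs the equation and proves the bounds on roots
(Theorems~\ref{thm:ode} to~\ref{thm:rational}). Lower bounds are derived in
Section~\ref{sec:lower} and identity tests in Section~\ref{sec:pit}.

\section{The roots of a sum of products of sparse polynomials}\label{sec:roots}

\subsection{Definitions}

Let $K$ be a field of characteristic $0$. The support $S(g)$ of $g\in K[X]$ is
the set of exponents of its monomials, and $g$ is \emph{$t$-sparse} if
$|S(g)|\le t$. We write $b\times A$ for the set of sums of $b$ elements of $A$,
with repetitions allowed.

\begin{definition}
The class $\SPS(k,m,t)$ consists of the polynomials~\eqref{expr} in which
$c_i\in K$, the $f_j\in K[X]$ are nonzero and $t$-sparse, and the $\alpha_{ij}$
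are nonnegative integers. We put $P_i=\prod_j f_j^{\alpha_{ij}}$.
\end{definition}

\begin{definition}
An \emph{operator} of order at most $b$ is an expression
\[
L=\sum_{r=0}^b A_r(X)\,\theta^r=\sum_{\mu\ge0}X^\mu\chi_\mu(\theta),
\]
where $A_r\in K[X]$, so that the $\chi_\mu$ are polynomials of degree at most
$b$. Its support is $S(L)=\bigcup_r S(A_r)=\{\mu:\chi_\mu\ne0\}$. It is
\emph{$M$-sparse} if $|S(L)|\le M$.
\end{definition}

From now on $b$ and $M$ are given by~\eqref{bM}; note that $b\ge4$. The letter
$D$ denotes any integer such that $D\ge\max(\deg\phi,b)$.

\subsection{A sparse differential equation}

Consider the polynomial ring $R=\QQ[y_{jl}:1\le j\le m,\ l\ge1]$, graded by
giving $y_{jl}$ the weight $l$. Let $R_w$ be its component of weight $w$, with
$R_w=0$ for $w<0$. Call a monomial \emph{short} if, for every $j$, its total
degree in $y_{j1},y_{j2},\dots$ is at most $b$. Let $C_w\subseteq R_w$ be the
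span of the short monomials of weight $w$.

\begin{lemma}\label{lem:count}
There is a $w\ge0$ such that $\sum_{r=0}^b\dim C_{w-r}>k\dim R_w$.
\end{lemma}

\begin{proof}
Monomials of $R$ correspond to $m$-tuples of partitions. Short monomials
correspond to $m$-tuples of partitions with at most $b$ parts each. By
conjugation of partitions, for $0<q<1$ we have
\[
\sum_w q^w\dim R_w=\prod_{l\ge1}(1-q^l)^{-m},\qquad
\sum_w q^w\dim C_w=\prod_{l=1}^b(1-q^l)^{-m}.
\]
Suppose that the inequality fails for every $w$. Multiplying by $q^w$ and
summing, we obtain
\begin{equation}\label{gf}
\frac{1-q^{b+1}}{1-q}\prod_{l>b}(1-q^l)^m\le k .
\end{equation}
Take $q=k/(k+1)$. By the choice of $b$,
\[
q^{b+1}\le e^{-(b+1)/(k+1)}<\frac1{2m(k+1)^2}.
\]
We have $\sum_{l>b}q^l=(k+1)q^{b+1}$, and $\prod(1-x_i)\ge1-\sum x_i$ for
$x_i\in[0,1]$. The left-hand side of~\eqref{gf} is therefore at least
\[
(k+1)\Bigl(1-q^{b+1}\bigl(1+m(k+1)\bigr)\Bigr)>(k+1)\Bigl(1-\frac1{k+1}\Bigr)=k,
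\]
a contradiction.
\end{proof}

For $G\in R$, let $G[f]\in K(X)$ be the result of substituting
$(\theta^lf_j)/f_j$ for $y_{jl}$.

\begin{lemma}\label{lem:B}
There are $B_{ir}\in R_r$ such that $\theta^rP_i=B_{ir}[f]\,P_i$ for all
$1\le i\le k$ and $r\ge0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the derivation of $R$ defined by
$\Delta y_{jl}=y_{j,l+1}-y_{j1}y_{jl}$. It raises weights by one, and
$(\Delta G)[f]=\theta(G[f])$ by the quotient rule. Put $B_{i0}=1$ and
$B_{i,r+1}=\Delta B_{ir}+B_{ir}\sum_j\alpha_{ij}y_{j1}$. The identity follows by
induction on $r$.
\end{proof}

These two lemmas give an equation for generic $f_j$. Its coefficients might all
vanish for the given $f_j$, and the next proof deals with this case as well.

\begin{theorem}\label{thm:ode}
Let $\phi\in\SPS(k,m,t)$. There is a nonzero operator $L$ of order at most $b$
such that $LP_1=\dots=LP_k=0$ and
\[
S(L)\subseteq b\times S(f_1)+\dots+b\times S(f_m).
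\]
In particular, $L$ is $M$-sparse and $L\phi=0$.
\end{theorem}

\begin{proof}
Take $w$ from Lemma~\ref{lem:count}. The linear map
\[
\bigoplus_{r=0}^bC_{w-r}\to R_w^{\,k},\qquad
(G_r)_r\mapsto\Bigl(\sum_{r=0}^bG_rB_{ir}\Bigr)_{1\le i\le k}
\]
has a nonzero element $(G_r)_r$ in its kernel.

Among the iterated partial derivatives $\partial^I$ with respect to the $y_{jl}$,
including the identity, choose one of least order such that
$(\partial^IG_r)[f]\ne0$ for some $r$. This is possible because some derivative
of a nonzero $G_r$ is a nonzero rational constant. Apply $\partial^I$ to the
identity $\sum_rG_rB_{ir}=0$ and substitute. By minimality, every term of
Leibniz's formula that contains a derivative of $G_r$ of lower order vanishes.
Hence
\[
\sum_{r=0}^b(\partial^IG_r)[f]\;B_{ir}[f]=0\qquad(1\le i\le k).
\]
Set $A_r=(f_1\cdots f_m)^b\,(\partial^IG_r)[f]$ and $L=\sum_rA_r\theta^r$. Then
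$L\ne0$, and $LP_i=0$ by Lemma~\ref{lem:B}.

Every monomial of $\partial^IG_r$ is short. So $A_r$ is a linear combination of
products $\prod_{j=1}^m\prod_{e=1}^b\theta^{l_{je}}f_j$ with $l_{je}\ge0$. Since
$S(\theta^lf_j)\subseteq S(f_j)$, this proves the claim on the support. Finally,
$|b\times S(f_j)|$ is at most the number $\binom{b+t-1}{b}$ of multisets of size
$b$ in a set of size $t$.
\end{proof}

\subsection{Real roots and Newton polygons}

We use three kinds of absolute values on $K$:
\begin{itemize}
\item[(A)] the usual absolute value of $K=\CC$;
\item[(B)] a non-archimedean absolute value extending the $3$-adic one on $\QQ$,
with $|3|=1/3$;
\item[(C)] a non-archimedean absolute value that is trivial on $\QQ$.
\end{itemize}

Let $(\gamma_\mu)$ be a finite family of nonnegative reals, indexed by integers
and not all zero. An index is \emph{dominant} at $\rho>0$ if it maximizes
$\gamma_\mu\rho^\mu$. We call $\rho$ a \emph{breakpoint} if at least two indices
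are dominant there. Dominant indices increase with $\rho$. Consequently, if an
interval contains $s$ breakpoints, at least $s+1$ indices are dominant somewhere
in it.

For a polynomial $g=\sum g_\nu X^\nu$, these notions refer to the family
$(|g_\nu|)$. For an operator $\sum X^\mu\chi_\mu(\theta)$ of order at most $b$,
they refer to the family
\[
\|\chi_\mu\|=\max\{|\chi_\mu(\nu)|:\nu=0,1,\dots,D\}.
\]
A nonzero $M$-sparse operator thus has at most $M-1$ breakpoints.

We recall two classical facts about a nonzero polynomial $g$.
\begin{itemize}
\item In cases (B) and (C), the absolute value of every nonzero root is a
breakpoint. If $K$ is algebraically closed, the number of roots in $|x|\le\rho$,
with multiplicity, is the largest index dominant at $\rho$. This is the theorem
of the Newton polygon.
\item In case (A), if $x\ne0$ is a root then $[|x|/3,3|x|]$ contains a
breakpoint. Otherwise a single index $\nu$ is dominant on this interval, so that
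$|g_{\nu'}x^{\nu'}|\le3^{-|\nu'-\nu|}|g_\nu x^\nu|$ for all $\nu'$. The other
terms, being finite in number, then cannot cancel $g_\nu x^\nu$.
\end{itemize}

Put $\Lambda=4(b+1)D^b$ in cases (A) and (B), and $\Lambda=1$ in case (C). The
next lemma shows that a solution has few breakpoints away from those of the
operator.

\begin{lemma}\label{lem:annulus}
Let $L\ne0$ be an operator of order at most $b$, and let $\phi\ne0$ be a
polynomial of degree at most $D$ with $L\phi=0$. Let $J\subseteq(0,\infty)$ be an
interval such that, for every $\rho\in J$, the operator $L$ has no breakpoint in
$[\rho/\Lambda,\rho\Lambda]$. Then $\phi$ has at most $b-1$ breakpoints in $J$.
\end{lemma}

\begin{proof}
A single index $\mu_0$ is dominant for $L$ on the union of the intervals
$[\rho/\Lambda,\rho\Lambda]$. Comparing terms at their endpoints gives
\begin{equation}\label{dom}
\|\chi_\mu\|\,\rho^{\mu-\mu_0}<\Lambda^{-|\mu-\mu_0|}\,\|\chi_{\mu_0}\|
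\qquad(\rho\in J,\ \mu\ne\mu_0).
\end{equation}
Let $\Lambda_0=(b+1)D^b$ in cases (A) and (B), and $\Lambda_0=1$ in case (C). Put
\[
E=\bigl\{\nu\in\{0,\dots,D\}:\ |\chi_{\mu_0}(\nu)|<\|\chi_{\mu_0}\|/\Lambda_0\bigr\}.
\]

We first show that $|E|\le b$. If $E$ contained distinct $\nu_0,\dots,\nu_b$,
interpolation would give
\[
\chi_{\mu_0}(\nu)=\sum_{i=0}^b\chi_{\mu_0}(\nu_i)\prod_{i'\ne i}
\frac{\nu-\nu_{i'}}{\nu_i-\nu_{i'}} .
\]
For $\nu\in\{0,\dots,D\}$, each fraction has absolute value at most $D$ in cases
(A) and (B), and at most $1$ in case (C). The triangle inequality, or the
ultrametric inequality in case (C), would give
$|\chi_{\mu_0}(\nu)|<\|\chi_{\mu_0}\|$ for all these $\nu$, which is absurd.

Now let $\nu$ be dominant for $\phi$ at some $\rho\in J$. The coefficient of
$X^{\nu+\mu_0}$ in $L\phi$ is zero, that is,
\[
\chi_{\mu_0}(\nu)\,\phi_\nu=-\sum_{\mu\ne\mu_0}\chi_\mu(\nu+\mu_0-\mu)\,
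\phi_{\nu+\mu_0-\mu}.
\]
Only terms with $0\le\nu+\mu_0-\mu\le D$ contribute, and
$|\phi_{\nu+\mu_0-\mu}|\le|\phi_\nu|\rho^{\mu-\mu_0}$. In cases (A) and (B),
inequality~\eqref{dom} yields
\[
|\chi_{\mu_0}(\nu)|<\frac{2}{\Lambda-1}\|\chi_{\mu_0}\|\le\|\chi_{\mu_0}\|/\Lambda_0 .
\]
In case (C) it yields $|\chi_{\mu_0}(\nu)|<\|\chi_{\mu_0}\|$. In all cases
$\nu\in E$. So at most $b$ indices are dominant for $\phi$ in $J$, and there are
at most $b-1$ breakpoints.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $L$ and $\phi$ be as in Lemma~\ref{lem:annulus}, and let $I$ be $(0,\infty)$
or an interval $(0,\rho_0]$. If $L$ has fewer than $s$ breakpoints in $I$, then
the breakpoints of $\phi$ in $I$ are covered by $s$ intervals of the form
$[\rho/\Lambda,\rho\Lambda]$ and $s(b-1)$ further points.
\end{corollary}

\begin{proof}
Remove from $I$ the intervals $[\rho/\Lambda,\rho\Lambda]$ around the breakpoints
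of $L$ in $I$, and around $\rho_0$ in the second case. At most $s$ intervals
remain, and Lemma~\ref{lem:annulus} applies to each of them.
\end{proof}

\begin{theorem}\label{thm:real}
Let $\phi\in\SPS(k,m,t)$ be nonzero, with real or complex coefficients. The
absolute values of its nonzero complex roots are covered by $O(bM\log D)$
intervals of the form $[x,2x]$. If $0<x_1<\dots<x_N$ are roots with
$x_{i+1}\ge(1+\delta)x_i$, where $0<\delta\le1$, then
$N=O(bM\delta^{-1}\log D)$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:cover} in case (A), with $s=M$, to the operator of
Theorem~\ref{thm:ode}. The absolute values of the nonzero roots lie in $M$
intervals $[\rho/(3\Lambda),3\rho\Lambda]$ and $M(b-1)$ intervals
$[\rho/3,3\rho]$. Since $\log\Lambda=O(b\log D)$, the first assertion follows.
An interval $[x,2x]$ contains at most $1+1/\delta$ of the $x_i$, which gives the
second.
\end{proof}

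Negative roots are handled by considering $\phi(-X)$. In case (C) the degree
disappears from the bound.

\begin{theorem}\label{thm:newton}
Let $\phi\ne0$ be of the form~\eqref{expr}, where each $f_j\in K[X,Y]$ has at
most $t$ monomials. Then the Newton polygon of $\phi$ has at most $2bM+2$ edges.
\end{theorem}

\begin{proof}
Over the field $K(Y)$, the polynomial $\phi$ belongs to $\SPS(k,m,t)$. The edges
of the lower boundary of the polygon correspond to the breakpoints of $\phi$ for
the absolute value $e^{-\operatorname{ord}_Y}$. Those of the upper boundary
correspond to its breakpoints for $e^{\deg_Y}$. Both absolute values are of kind
(C). By Theorem~\ref{thm:ode} and Corollary~\ref{cor:cover}, each boundary has at
most $M+M(b-1)$ edges. At most two edges are vertical.
\end{proof}

\subsection{Integer and rational roots}\label{sec:padic}

Integer roots need not be separated by a constant ratio, so we measure distances
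$3$-adically. Replace $K$ by its algebraic closure, and extend the $3$-adic
absolute value from $\QQ$ to $K$; this is possible for any field extension. We
write $|x|=3^{-v(x)}$. The key fact is that a polynomial solution has few roots
in a disc where the equation has no singularity.

\begin{lemma}\label{lem:disc}
Let $g\ne0$ be a polynomial with $\sum_{r=0}^na_r\,g^{(r)}=0$, where the
$a_r\in K[X]$ are not all zero. Let $\xi\in K$ and $e\in\ZZ$. Assume that no
nonzero $a_r$ has a root $x$ with $v(x-\xi)>e$. Then $g$ has at most $2(n-1)$
roots $x$ with $v(x-\xi)\ge e+1$, counted with multiplicity.
\end{lemma}

\begin{proof}
After the substitution $X\mapsto\xi+3^eX$ we may assume that $\xi=0$ and $e=0$.
Each nonzero $a_r$ is then of the form $a_r(0)\prod(1-X/\zeta)$ with
$|\zeta|\ge1$. Hence $|a_r^{(i)}(0)|\le|a_r(0)|$ for all $i$.

Put $u_\nu=g^{(\nu)}(0)$. Let $r_0$ be the largest index maximizing $|a_r(0)|$,
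and let $\nu_0$ be the smallest index maximizing $|u_\nu|$. We claim that
$\nu_0<r_0$. If not, differentiate the equation $\ell=\nu_0-r_0$ times and
evaluate at $0$:
\[
\sum_{r=0}^n\sum_{i=0}^\ell\binom{\ell}{i}a_r^{(i)}(0)\,u_{r+\ell-i}=0 .
\]
The term $(r,i)=(r_0,0)$ has absolute value $|a_{r_0}(0)u_{\nu_0}|>0$. The terms
with $r>r_0$ are strictly smaller by the choice of $r_0$. All remaining terms
have $r+\ell-i<\nu_0$, so they are strictly smaller by the choice of $\nu_0$.
This contradicts the ultrametric inequality, and so $\nu_0\le n-1$.

The coefficients of $g$ are $g_\nu=u_\nu/\nu!$, and $0\le v(\nu!)\le\nu/2$.
Therefore
\[
|g_\nu|3^{-\nu}\le|u_{\nu_0}|3^{-\nu/2}\quad\text{for all }\nu,
\qquad |g_{\nu_0}|3^{-\nu_0}\ge|u_{\nu_0}|3^{-\nu_0}.
\]
Every index dominant at $1/3$ is thus at most $2\nu_0\le2(n-1)$. The theorem of
the Newton polygon concludes the proof.
\end{proof}

For $a\in\{\pm3^i:i\in\ZZ\}$, let
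\[
B(a)=\{x\in K: v(x-a)\ge v(a)+1\}.
\]
Every nonzero rational number lies in exactly one of these discs.

\begin{corollary}\label{cor:sparse}
A nonzero $n$-sparse polynomial has at most $2(n-1)$ roots in $B(a)$, counted
with multiplicity.
\end{corollary}

\begin{proof}
Each $\theta^l$ is an integer combination of the $X^r(d/dX)^r$ with $r\le l$. So
when the operator of Proposition~\ref{prop:euler} is written in terms of $d/dX$,
its coefficients are monomials. They do not vanish where $v(x-a)>v(a)$, and
Lemma~\ref{lem:disc} applies with $\xi=a$ and $e=v(a)$.
\end{proof}

Fix a nonzero $\phi\in\SPS(k,m,t)$, and write the operator of
Theorem~\ref{thm:ode} as
\[
L=\sum_{r=0}^ba_r\,(d/dX)^r,\qquad\text{where } S(a_r)\subseteq S(L)+r .
\]
A \emph{singular point} is a root of a nonzero $a_r$. Put $\Sigma=2(b+1)M$. By
Corollary~\ref{cor:sparse}, each disc $B(a)$ contains fewer than $\Sigma$
singular points. Let $\Xi(a)$ consist of these points together with $a$, so that
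$1\le|\Xi(a)|\le\Sigma$.

To each rational root $x\in B(a)\setminus\Xi(a)$ of $\phi$ we attach a
\emph{label} $(\xi,e)$. Here $\xi\in\Xi(a)$ is chosen to maximize $v(x-\xi)$,
and $e=\lceil v(x-\xi)\rceil$. Note that $e\ge v(a)+1$.

\begin{lemma}\label{lem:label}
Each label is attached to at most $6b$ rational roots.
\end{lemma}

\begin{proof}
If $x$ and $x'$ have the label $(\xi,e)$, then $v(x-x')>e-1$. As $x-x'$ is
rational, $v(x-x')\ge e$. The roots with this label therefore lie in at most
three discs $\{z:v(z-x)\ge e+1\}$, each centered at one of these roots. For such
a root $x$, the disc $\{z:v(z-x)>e\}$ is contained in $B(a)$. It contains no
singular point, by the choice of $\xi$. Lemma~\ref{lem:disc} then gives at most
$2(b-1)$ roots in each of the three discs.
\end{proof}

It remains to count labels. For integers of bounded size, this requires no
information on the degree.

\begin{theorem}\label{thm:integer}
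A nonzero $\phi\in\SPS(k,m,t)$ has $O(b^2M\log^2H)$ integer roots in $[-H,H]$,
for every $H\ge2$.
\end{theorem}

\begin{proof}
The nonzero integers of $[-H,H]$ lie in $O(\log H)$ discs $B(a)$, all with
$v(a)\ge0$. Fix one of them, and let $e_1=\lceil\log_3(2H+1)\rceil$. At most
$\Sigma e_1$ labels have $e\le e_1$, and they account for at most $6b\Sigma e_1$
roots. For each $\xi\in\Xi(a)$, at most one integer $x\in[-H,H]$ satisfies
$v(x-\xi)>e_1$, because two such integers are congruent modulo $3^{e_1}>2H$.
Adding the points of $\Xi(a)$, we find at most
$\Sigma(6be_1+2)=O(b^2M\log H)$ roots in this disc.
\end{proof}

To count all labels, we apply Lemma~\ref{lem:annulus} around each point of
$\Xi(a)$.

\begin{lemma}\label{lem:levels}
For each $\xi\in\Xi(a)$, the number of labels of the form $(\xi,e)$ is
$O(\Sigma b\log D)$.
\end{lemma}

\begin{proof}
Put $Z=X-\xi$. The polynomial $\phi(\xi+Z)$ is annihilated by
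\[
L_\xi=Z^bL=\sum_{r=0}^ba_r(\xi+Z)\,Z^{b-r}\cdot Z^r(d/dZ)^r
=\sum_{\mu\ge0}Z^\mu\psi_\mu\Bigl(Z\frac d{dZ}\Bigr),
\]
which is a nonzero operator of order at most $b$ in the variable $Z$. For an
integer $\nu\ge0$, define
\[
g_\nu=\sum_\mu\psi_\mu(\nu)Z^\mu
=\sum_{r=0}^b\nu(\nu-1)\cdots(\nu-r+1)\,a_r(X)\,(X-\xi)^{b-r}.
\]
As a polynomial in $X$, $g_\nu$ has its support in $S(L)+\{0,\dots,b\}$. If it is
nonzero, Corollary~\ref{cor:sparse} shows that it has fewer than $\Sigma$ roots
in $B(a)$. This disc is $\{|Z|\le\rho_0\}$ with $\rho_0=|a|/3$.

Suppose that $\mu$ is dominant for $L_\xi$ at some $\rho\le\rho_0$. Choose
$\nu\in\{0,\dots,D\}$ with $|\psi_\mu(\nu)|=\|\psi_\mu\|$. Then $g_\nu\ne0$, and
$\mu$ is dominant at $\rho$ for $g_\nu$ as a polynomial in $Z$. By the theorem of
the Newton polygon, $\mu<\Sigma$. Hence $L_\xi$ has fewer than $\Sigma$
breakpoints in $(0,\rho_0]$.

By Corollary~\ref{cor:cover} in case (B), the values $|x-\xi|$ for the roots
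$x\in B(a)\setminus\{\xi\}$ of $\phi$ are covered by $\Sigma$ intervals
$[\rho/\Lambda,\rho\Lambda]$ and $\Sigma(b-1)$ points. Each interval accounts for
$O(\log\Lambda)=O(b\log D)$ values of $e$, and each point for one value.
\end{proof}

\begin{theorem}\label{thm:rational}
A nonzero $\phi\in\SPS(k,m,t)$ has $O(b^5M^3\log^2D)$ rational roots.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:cover} to $L$ in case (B), with $s=M$. The valuations
of the nonzero rational roots are integers, so they take $O(bM\log D)$ values.
These roots therefore lie in $O(bM\log D)$ discs $B(a)$. By
Lemmas~\ref{lem:label} and~\ref{lem:levels}, each disc contains
\[
O(\Sigma+\Sigma\cdot\Sigma b\log D\cdot b)=O(b^4M^2\log D)
\]
rational roots.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We consider two polynomials of degree $N$:
\[
\mathrm{PW}_N=\prod_{i=1}^N(X-i),\qquad
\Theta_N=\sum_{i=0}^N(-1)^i4^{-i^2}X^i .
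\]
The first is the Pochhammer--Wilkinson polynomial, through which the permanent is
reached in~\cite{GKPS}. The second is Frijio's counterexample to the real
$\tau$-conjecture. It has a root in each interval $(16^i,16^{i+1})$ with
$0\le i<N$, as shown in the proof of~\cite[Corollary~5.2]{Fri}.

\begin{theorem}\label{thm:lower}
Let $N\ge2$. If $\mathrm{PW}_N$ or $\Theta_N$ belongs to $\SPS(k,m,t)$ over
$\CC$, then $b^2t^{mb}=\Omega(N/\log^2N)$.
\end{theorem}

\begin{proof}
We may assume that $b\le N$. For $\mathrm{PW}_N$, apply
Theorem~\ref{thm:integer} with $H=N$. For $\Theta_N$, apply
Theorem~\ref{thm:real} with $D=N$ and $\delta=1$ to every other root.
\end{proof}

For fixed $k$ and $m$ this gives $t\ge N^{1/(mb)-o(1)}$, whereas~\cite{KPT} gives
$t=\Omega(N^{2/(mk^2)})$. We do not transfer the bound to the permanent, for
which the Jacobian method of~\cite{ASSS} is stronger.

\section{Polynomial Identity Testing}\label{sec:pit}

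A hitting set only has to meet one disc without singular points. As a result, no
logarithmic factor is lost.

\begin{theorem}\label{thm:hitting}
Over any field of characteristic $0$, every nonzero $\phi\in\SPS(k,m,t)$ is
nonzero at one of the integers $1,2,\dots,36b(b+1)M$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:padic}. Let $e\ge1$ be the least integer
with $3^e\ge\Sigma$. There are $3^e$ integers $x\equiv1\pmod3$ in $[1,3^{e+1}]$.
The corresponding discs $\{z:v(z-x)>e\}$ are pairwise disjoint and contained in
$B(1)$, so one of them contains no singular point. For its center $x$,
Lemma~\ref{lem:disc} shows that the $2b-1$ integers $x+3^{e+1}i$, with
$0\le i\le2b-2$, are not all roots of $\phi$. These integers are smaller than
$2b\cdot9\Sigma=36b(b+1)M$.
\end{proof}

When the $f_j$ have very large degree, it is too expensive to evaluate $\phi$ at
these integers. If the expression~\eqref{expr} is given, we can use roots of
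unity instead, as is customary for sparse polynomials.

\begin{theorem}\label{thm:pit}
Let $\phi$ be given in the form~\eqref{expr}, with integer coefficients and with
the $f_j$ in sparse binary encoding. One can decide deterministically whether
$\phi=0$ in time polynomial in $M$, in the size of the input and in
$\max\alpha_{ij}$.
\end{theorem}

\begin{proof}
Let $d=\max_j\deg f_j$ and $Q=1+\lceil M\log_2(mbd+1)\rceil$. The algorithm
declares that $\phi=0$ if and only if $(X^q-1)^b$ divides $\phi$ for each of the
first $Q$ primes $q$. It never constructs the operator $L$ of
Theorem~\ref{thm:ode}.

Suppose that $\phi\ne0$. Let $n\le b$ be the order of $L$ and let $A_n$ be its
leading coefficient. This polynomial is $M$-sparse, of degree at most $mbd$. One
of the first $Q$ primes, say $q$, divides none of the differences between the
lowest exponent of $A_n$ and its other exponents. Then $A_n\not\equiv0$ modulo
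$X^q-1$, so $A_n(\zeta)\ne0$ for some $q$-th root of unity $\zeta$. The equation
$L\phi=0$ is nonsingular at $\zeta$. Its nonzero solutions therefore vanish at
$\zeta$ to order less than $n$, and $(X^q-1)^b$ does not divide $\phi$.

The remainders are computed by repeated squaring. For $0\le r<q$, the remainder
of $X^{qs+r}$ modulo $(X^q-1)^b$ is
\[
X^r\sum_{i<b}\binom si(X^q-1)^i .
\]
So the remainder of $g\in\ZZ[X]$ has coefficients of bit size
$O(\log(2+\|g\|_1)+b\log(2+\deg g))$, where $\|g\|_1$ is the sum of the absolute
values of the coefficients. For all intermediate results, this is polynomial in
the size of the input and in $\max\alpha_{ij}$. Finally, each $q$ is polynomially
bounded in $Q$.
\end{proof}

As in~\cite{GKPS}, the running time depends on the values of the $\alpha_{ij}$,
and multivariate inputs reduce to univariate ones by Kronecker substitution. The
algorithm of~\cite{KPT} is designed for powers written in binary, but its
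exponent is quadratic in $k$.

\section{Conclusion}

The quadratic dependence on $k$ in the Wronskian bound is not necessary for
integer roots, separated real roots, Newton polygons or hitting sets. The most
desirable statement would be a bound $C(k,m)\,t^{O(m)}$ on the number of all real
roots. We have neither proved nor disproved it, and even the exponent
$O(mk\log(mk))$ remains open for that count.

A sparse differential equation cannot settle this question on its own. The
Chebyshev polynomial $T_D$ has $D$ real roots, yet it is annihilated by the
$2$-sparse operator
\[
\theta(\theta-1)-X^2(\theta^2-D^2).
\]
A natural next step is therefore to prove the lower bound of
Theorem~\ref{thm:lower} for Chebyshev polynomials. It would also be of interest
to remove the dependence on the degree from Theorem~\ref{thm:rational}.

\end{document}
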